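\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathscr L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\df}{\mathop{}\!\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Lip}{Lip}
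\DeclareMathOperator{\Id}{Id}

\title{Limit theorems for generations of circles in Apollonian packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(T,n)$ count the circles of generation $n$ and curvature at most $T$ in a bounded Apollonian packing, and let $\delta=1.3056\ldots$ be the dimension of the residual set. We prove that the generation of a random circle of curvature at most $T$ satisfies a local limit theorem, with a stable limit of index $2\delta-1$. We also obtain asymptotic formulas for $N(T,n)$ on both sides of the central range, up to the natural limit $n=o(\sqrt T)$.

For a fixed generation $n$, we show that the median curvature is asymptotic to $C\e^{\gamma n}$. This settles the problem of its asymptotic size, raised by Graham, Lagarias, Mallows, Wilks and Yan.
\end{abstract}

\maketitle

\section{Introduction}

The size of a rational number in $(0,1)$ can be measured by its denominator, or by its depth in the Farey tree, which is essentially the sum of its partial quotients. The statistical relation between the two is well understood. At a fixed depth, denominators are asymptotically log-normal~\cite{BDS}. Among fractions of denominator at most $Q$, the number of partial quotients is Gaussian~\cite{Hensley,BV}, whereas the depth follows a stable law of index~$1$~\cite{BD}.

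Through Ford circles, these results describe the circles tangent to one line in the Apollonian strip packing. The depth becomes the \emph{generation}, that is, the step of the construction at which a circle is drawn. Our purpose is to compare generation and curvature for all the circles of a packing.

Each of the two orderings has been studied separately. For the number $N(T)$ of circles of curvature at most $T$ in a bounded packing $\cP$, Boyd~\cite{Boyd82} found the exponent of growth, and Kontorovich and Oh~\cite{KO} proved that
\begin{equation}\label{eq:KO}
N(T)\sim c_\cP T^\delta .
\end{equation}
Pollicott and Urba\'nski~\cite{PU} recovered this by transfer operators, and proved central limit theorems with respect to word length. These apply to the induced system, where any number of consecutive steps into one cusp counts as a single letter. As we shall see, the generation itself is not Gaussian.

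The ordering by generation was considered by Graham, Lagarias, Mallows, Wilks and Yan~\cite[Section~7]{GLMWY}. They determined the extreme curvatures in generation $n$, and left open the asymptotic size of the median. Its exponential rate is a Lyapunov exponent in the sense of Furstenberg and Kesten~\cite{FK}, a point of view taken by Fuchs~\cite{Fuchs}. This locates the median only within a factor $\e^{o(n)}$. To our knowledge, neither an asymptotic formula for the median nor the law of the generation among the circles counted in~\eqref{eq:KO} was known.

In informal terms, our main result is the following.

\medskip
\emph{A typical circle of curvature at most $T$ has generation $\mu\log T$, with stable fluctuations of order $(\log T)^{1/(2\delta-1)}$. A circle of much larger generation typically owes its whole excess to one long descent into a cusp.}

\subsection{Packings and generations}

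Let $\cP$ be a bounded Apollonian packing, not necessarily integral. We write $\kappa(C)$ for the curvature of $C$, counted negatively for the enclosing circle. Fix a \emph{root configuration}: four mutually tangent circles of $\cP$, none of whose curvatures exceeds the sum of the other three. Such a configuration exists by~\cite[Section~3]{GLMWY}.

These four circles have generation $0$. They leave four curvilinear triangles, the \emph{interstices} of depth $0$. The circle inscribed in an interstice of depth $n-1$ has generation $\gen(C)=n$. It leaves three interstices of depth $n$, one at each cusp. There are thus $4\cdot3^{n-1}$ circles of generation $n\ge1$. We put
\[
N(T,n):=\#\{C\in\cP:\ \kappa(C)\le T,\ \gen(C)=n\}.
\]

The abscissa of convergence $\delta$ of $\sum_C|\kappa(C)|^{-s}$ does not depend on $\cP$. By work of Boyd~\cite{Boyd73a,Boyd73b}, it is the Hausdorff dimension of the residual set, and $1.3<\delta<1.32$. Let
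\[
\alpha:=2\delta-1\in(1.6,1.64),\qquad
g(x):=\frac1{2\pi}\int_\R\e^{i\xi x+(i\xi)^\alpha}\df\xi .
\]
The function $g$ is the density of a centred stable law of index $\alpha$, totally skewed to the right. It is bounded and everywhere positive, and $\int_{-\infty}^0g=1/\alpha$; see~\cite[Chapter~2]{Zol}.

\subsection{Main statement}

The constants in our results come from a single function $S:[0,\infty)\to\R$, independent of $\cP$, which is constructed in Section~\ref{sec:eigen}. It is $C^1$, and it is analytic with $S'<0<S''$ on $(0,\infty)$. It satisfies $S(\log3)=0$ and
\[
S(t)=\delta-\mu t+(\beta+o(1))t^\alpha\qquad(t\to0)
\]
for some $\mu,\beta>0$. We set $B:=\beta/\Gamma(-\alpha)>0$ and $\gamma:=-1/S'(\log 3)$, so that $1/\gamma<\mu$.

\begin{theorem}\label{th:main}
Let $T\to\infty$, and write $\ell=\log T$ and $m=n-\mu\ell$.
\begin{enumerate}[(i)]
\item Uniformly in $n$, we have
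\[
\frac{N(T,n)}{N(T)}=\frac1{(\beta\ell)^{1/\alpha}}\Big(g\Big(\frac m{(\beta\ell)^{1/\alpha}}\Big)+o(1)\Big).
\]
\item If $m/\ell^{1/\alpha}\to+\infty$ and $m^2/T\to0$, then
\[
\frac{N(T,n)}{N(T)}\sim B\,\frac{\log(T/m^2)}{m^{2\delta}}.
\]
\item If $m/\ell^{1/\alpha}\to-\infty$ and $n\ge(1/\gamma+\eta)\ell$ for a fixed $\eta>0$, then
\[
N(T,n)\sim\frac{A(t)\,T^{S(t)}\e^{tn}}{S(t)\sqrt{2\pi S''(t)\ell}},
\]
where $t\in(0,\log3)$ solves $S'(t)=-n/\ell$. Here $A$ is a continuous positive function on $[0,\log3]$ which depends on $\cP$.
\end{enumerate}
\end{theorem}

The three cases together give the asymptotic value of $N(T,n)$ throughout the range $(1/\gamma+\eta)\log T\le n=o(\sqrt T)$. The upper end is natural, since curvatures in generation $n$ are $\gg n^2$. Summing (i) over $n$ yields the following.

\begin{corollary}
Let $C$ be chosen uniformly among the circles of curvature at most $T$. Then $(\gen(C)-\mu\log T)/(\beta\log T)^{1/\alpha}$ converges in law to the density $g$. In particular, the probability that $\gen(C)\le\mu\log T$ tends to $1/(2\delta-1)=0.620\ldots$
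\end{corollary}

\subsection{Curvatures in a fixed generation}

Most circles of generation $n$ have $\log\kappa$ close to $\gamma n$, which corresponds to the lower end of the above range. Let $\Phi$ be the standard Gaussian distribution function.

\begin{theorem}\label{th:median}
There are absolute constants $\varsigma>0$ and $m_3\in\R$, and a constant $m_1\in\R$ depending on $\cP$, such that uniformly in $x\in\R$,
\[
\frac{N(\e^{\gamma n+x\varsigma\sqrt n},n)}{4\cdot3^{n-1}}
=\Phi(x)-\frac{\Phi'(x)}{\sqrt n}\Big(\frac{m_1}\varsigma+\frac{m_3(x^2-1)}{6\varsigma^3}\Big)+o\Big(\frac1{\sqrt n}\Big).
\]
Consequently, any median $M(n)$ of the curvatures in generation $n$ satisfies
\[
M(n)\sim\exp\Big(m_1-\frac{m_3}{6\varsigma^2}\Big)\e^{\gamma n}\qquad(n\to\infty).
\]
\end{theorem}

\subsection{Overview}

We group consecutive steps into the same cusp, as Mauldin and Urba\'nski~\cite{MU} did for the gasket. In suitable coordinates on Descartes quadruples, this turns the construction of $\cP$ into an explicit complex continued fraction, and the generation into the sum of its digits.

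The series $\sum\kappa(C)^{-s}\e^{-z\gen(C)}$ is then given by the resolvent of a two-parameter transfer operator, as in the work of Lalley~\cite{Lalley} and Baladi--Vall\'ee~\cite{BV}. We exclude unwanted peripheral eigenvalues by letting a digit tend to infinity, an argument used by Bettin, Drappeau and Lee~\cite{BDL} for Fuchsian groups. The remaining pole $s=S(z)$ is not analytic at $z=0$. Such singularities are the usual source of stable laws~\cite{AD,BD}. Ours is carried by a term of rank one, which gives control of $S''(z)$ up to the imaginary axis. Cases (i) and (iii) then follow from one computation, with smoothing in the manner of Stone~\cite{Stone}.

In case (ii) the probabilities can be as small as a power of $T$, and we argue directly, following the one-big-jump principle for random walks~\cite{Nagaev}. We cut a word at its large digit. The factor $\log(T/m^2)$ counts the possible positions of the cut.

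\subsubsection*{Organisation of the paper}
\begin{itemize}
\item Sections~\ref{sec:coding} and~\ref{sec:metric} describe the coding and its metric properties.
\item Sections~\ref{sec:transfer} and~\ref{sec:eigen} study the transfer operator and the function $S$.
\item Section~\ref{sec:series} continues the generating series, and Section~\ref{sec:proofs} proves the two theorems.
\end{itemize}

\subsection*{Notations}

Implied constants may depend on $\cP$. We write $s=\sigma+i\tau$ and $z=t+i\theta$. Powers are principal, and $\widehat w(\tau)=\int w(x)\e^{-i\tau x}\df x$.

\section{Coding and cuspidal acceleration}\label{sec:coding}

\subsection{Coordinates on interstices}

Consider an interstice whose sides have curvatures $a,b,c$. Define $d$ so that its inscribed circle has curvature $a+b+c+2d$. By Descartes' theorem, $d^2=ab+bc+ca$, and the other circle tangent to the three sides has curvature $a+b+c-2d$. The root condition therefore says that $d\ge0$ at depth~$0$.

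We \emph{mark} the interstice by choosing an ordered pair of sides, say $(a,b)$, and hence a cusp. Since $\cP$ is bounded, $a+b>0$. The coordinates of the marked interstice are
\[
u:=a+b,\qquad y:=\frac{d+i(a-b)/2}{u}.
\]

\begin{lemma}\label{lem:moves}
Consider a marked interstice with coordinates $(u,y)$.
\begin{enumerate}
\item Its inscribed circle has curvature $u(|y+1|^2-\frac14)$.
\item Its child at the marked cusp, with the same marking, has coordinates $(u,y+1)$.
\item Marking instead one of its two other cusps, with a suitable order, gives the coordinates
\[
\Big(u|y+\epsilon|^2,\ \epsilon+\frac1{y+\epsilon}\Big),\qquad \epsilon=\pm\frac i2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a=u(\frac12+\Im y)$, $b=u(\frac12-\Im y)$ and $d=u\Re y$. Hence $c=(d^2-ab)/u=u(|y|^2-\frac14)$, and the inscribed curvature $c'=c+u+2d$ is as stated in (1).

The circle inscribed in the child has curvature $2(a+b+c')-c$. Thus $d$ is replaced by $\frac12(a+b+c'-c)=d+u$, which is (2).

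For the marking $(c,a)$, the first coordinate is $a+c=u|y+\frac i2|^2$. The second is $\frac i2+(d-ia)/(a+c)$, and $d-ia$ is the conjugate of $u(y+\frac i2)$. This is (3) for $\epsilon=\frac i2$. The marking $(b,c)$ gives $\epsilon=-\frac i2$ in the same way.
\end{proof}

\subsection{Runs and words}

Let $(u_j,y_j)$, $1\le j\le12$, be the coordinates of the interstices of depth $0$, each marked once at each of its cusps. We have $\Re y_j\ge0$. For $k\ge1$ and $\epsilon=\pm\frac i2$, define
\[
h_{k,\epsilon}(y):=\epsilon+\frac1{y+k+\epsilon},\qquad q_k(y):=|y+k+1|^2-\tfrac14 .
\]
By Lemma~\ref{lem:moves}, a \emph{run} of $k$ steps into the marked cusp, followed by a change of cusp, sends $(u,y)$ to $(u/|h_{k,\epsilon}'(y)|,h_{k,\epsilon}(y))$.

Let $\cH$ be the set of these branches, $\cH^r$ the set of words of $r$ branches, and $\cH^*=\bigcup_{r\ge0}\cH^r$. A word $h$ acts by applying its letters from first to last. We denote by $k(h)$ the sum of its run lengths.

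An interstice of positive depth shares exactly one cusp with its parent, so every descending path splits uniquely into runs. The circles of generation at least $2$ are therefore in bijection with the set $\cC$ of triples $(j,h,k)$, where $h\in\cH^*$ and $k\ge1$ is the length of the last run. We also need a family $\cA$ of \emph{heads} and a family $\cB$ of \emph{tails}. We extend $\kappa$ and $\gen$ to them as follows:
\begin{equation}\label{eq:families}
\begin{array}{c|c|c|c}
\text{family}&\text{element}&\kappa&\gen\\ \hline
\cC&(j,h,k)&u_j\,q_k(h(y_j))/|h'(y_j)|&1+k(h)+k\\
\cA&(j,h)&u_j/|h'(y_j)|&1+k(h)\\
\cB&(\epsilon,h,k)&q_k(h(\epsilon))/|h'(\epsilon)|&k(h)+k
\end{array}
\end{equation}

\section{Metric properties of the branches}\label{sec:metric}

Let $X=\{y:\Re y\ge0,\ |y|\le R\}$, where $R\ge2$ is large enough that $X$ contains all the $y_j$. On $X$ we have
\begin{equation}\label{eq:onebranch}
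|h_{k,\epsilon}-\epsilon|\le\frac1k,\qquad
k^2\le\frac1{|h_{k,\epsilon}'|}=k^2+O(k),\qquad k^2\le q_k=k^2+O(k).
\end{equation}
Each branch maps $X$ into itself.

\begin{lemma}\label{lem:metric}
For $h\in\cH^r$, we have $|h'|\le4^{-\lfloor r/2\rfloor}$ on $X$. The functions $\log|h'|$ and $\log(q_k\circ h)$ are $6$-Lipschitz on $X$.
\end{lemma}

\begin{proof}
One branch has $|h'|\le1$. For a word of two branches, let $w=y+k_1+\epsilon_1$, so that $\Re w\ge1$. Then
\[
|h'(y)|^{-1/2}=|w|\,\Big|k_2+\epsilon_1+\epsilon_2+\frac1w\Big|\ge|w|\Big(1+\frac1{|w|^2}\Big)\ge2 .
\]
This proves the first claim. The functions $\log|h_{k,\epsilon}'|$ and $\log q_k$ are $2$-Lipschitz, and $X$ is convex. The second claim follows from the chain rule, since $2\sum_{j\ge0}4^{-\lfloor j/2\rfloor}<6$.
\end{proof}

Put $\|h\|:=1/|h'(0)|$. By the lemma, $1/|h'(y)|\asymp\|h\|$ on $X$, and $\|h_1h_2\|\asymp\|h_1\|\|h_2\|$ for a concatenation.

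\section{Transfer operators}\label{sec:transfer}

We work on the Banach space of Lipschitz functions $X\to\C$. Let
\[
\LL_{s,z}:=\sum_{k\ge1}\e^{-zk}\LL_s^{(k)},\qquad
\LL_s^{(k)}f:=\sum_{\epsilon}|h_{k,\epsilon}'|^s\,f\circ h_{k,\epsilon}.
\]
Let $E(f):=f(\frac i2)+f(-\frac i2)$. We also view $E$ as an operator with values in the constant functions. By~\eqref{eq:onebranch}, the functions $k^{2s}|h_{k,\epsilon}'|^s-1$ and $f\circ h_{k,\epsilon}-f(\epsilon)$ have Lipschitz norm $O(1/k)$ for $f$ in the unit ball. Hence, in operator norm and locally uniformly in $s$,
\begin{equation}\label{eq:rankone}
\LL_s^{(k)}=k^{-2s}E+O(k^{-2\sigma-1}).
\end{equation}
Thus $\LL_{s,z}$ is holomorphic in $(s,z)$ for $t>0$. On $\{\sigma>\frac12,\ t\ge0\}$, it is continuous, and holomorphic in $s$. We only use parameters in these two regions.

\begin{proposition}\label{prop:spectrum}
The operator $\LL_{\sigma,t}$ has an algebraically simple eigenvalue $\lambda(\sigma,t)>0$, and the rest of its spectrum lies in a disc of smaller radius. The spectral projection is $f\mapsto\nu(f)\varphi$, where $\varphi>0$ and $\nu$ is a probability measure with $\nu(\varphi)=1$.

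If $(\tau,\theta)\notin\{0\}\times2\pi\mathbb Z$, the spectral radius of $\LL_{s,z}$ is less than $\lambda(\sigma,t)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:metric}, the supremum and infimum of $\LL_{\sigma,t}^r\1$ are comparable, uniformly in $r$. The former is submultiplicative and the latter supermultiplicative, so $\LL_{\sigma,t}^r\1\asymp\lambda^r$ for some $\lambda>0$. The same lemma then gives
\[
\|\LL_{s,z}^rf\|_\infty\ll_s\lambda^r\|f\|_\infty,\qquad
\Lip(\LL_{s,z}^rf)\ll_s\lambda^r\big(2^{-r}\Lip(f)+\|f\|_\infty\big).
\]
The Lipschitz unit ball is compact for the uniform norm. By Hennion's theorem~\cite{Hennion}, these bounds imply that the spectrum outside the disc of radius $\lambda/2$ consists of isolated eigenvalues of finite multiplicity. Any uniform limit point $\varphi$ of the Ces\`aro means of $\lambda^{-r}\LL_{\sigma,t}^r\1$ is a positive Lipschitz eigenfunction. The weights
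\begin{equation}\label{eq:markov}
p(y,h):=\e^{-tk(h)}|h'(y)|^\sigma\frac{\varphi(h(y))}{\lambda\varphi(y)}\qquad(h\in\cH)
\end{equation}
are positive and sum to $1$.

Suppose that $\LL_{s,z}f=\omega\lambda f$, with $|\omega|=1$ and $f\ne0$. Let $F=f/\varphi$, and let $Y$ be the closed set where $|F|$ is maximal. For $y\in Y$, the case of equality in the triangle inequality gives
\[
\e^{-i\theta k(h)}|h'(y)|^{i\tau}F(h(y))=\omega F(y)\qquad(h\in\cH).
\]
Take $h=h_{k,i/2}$ and let $k\to\infty$. We find that $\frac i2\in Y$, and that $\e^{-i\theta k}k^{-2i\tau}$ converges. Comparing $k$ with $k+1$ gives $\e^{i\theta}=1$. Comparing $k$ with $2k$ and $3k$ then gives $\tau=0$. Finally, the choice $y=\frac i2$ gives $\omega=1$.

Since $\frac i2\in Y$, no such eigenfunction vanishes at $\frac i2$, so the eigenspace is a line. There is no Jordan block, because the powers of $\LL_{\sigma,t}/\lambda$ are bounded. These powers therefore converge to the projection, which is positive. We conclude by rescaling $\varphi$.
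\end{proof}

By perturbation theory~\cite[Chapter~VII]{Kato}, the dominant eigenvalue and its projection are holomorphic functions of the operator near $\LL_{\sigma,t}$. The derivative of the eigenvalue in the direction $M$ is $\nu(M\varphi)$. This defines $\lambda(s,z)$ near real parameters.

\section{Behaviour of the dominant eigenvalue}\label{sec:eigen}

The number $\lambda(\sigma,t)$ is the growth rate of $\LL_{\sigma,t}^r\1(0)$, so it does not depend on $\cP$. By Lemma~\ref{lem:metric},
\[
\lambda(\sigma+\eta,t)\le2^{-\eta}\lambda(\sigma,t),\qquad
\lambda(\sigma,t+\eta)\le\e^{-\eta}\lambda(\sigma,t)\qquad(\eta\ge0).
\]
Also $\lambda(\sigma,0)\ge\inf\LL_{\sigma,0}\1\to\infty$ as $\sigma\to\frac12$. For each $t\ge0$, there is thus a unique real number $S(t)$ with
\[
\lambda(S(t),t)=1 .
\]
On $(0,\infty)$ the function $S$ is analytic, and $S'<0$. Since $\LL_{0,t}\1=2/(\e^t-1)$, we have $S(\log3)=0$. By~\eqref{eq:families}, for $\sigma>\frac12$ the series $\sum_\cC\kappa^{-\sigma}$ converges exactly when $\lambda(\sigma,0)<1$. Hence $S(0)=\delta$.

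\begin{lemma}\label{lem:convex}
We have $S''(t)>0$ for all $t>0$.
\end{lemma}

\begin{proof}
Take $\sigma=S(t)$ in~\eqref{eq:markov}. Differentiating $\sum_hp=1$ twice in $t$ gives
\[
\sum_hp\cdot\big(\partial_t^2\log p+(\partial_t\log p)^2\big)=0 .
\]
The probability measure $\varphi\nu$ is stationary for the weights $p$. When we integrate against it, the two terms involving $\partial_t^2\log\varphi$ cancel, and we obtain
\[
S''(t)\int\sum_hp\log\frac1{|h'|}\,\varphi\df\nu=\int\sum_hp\,(\partial_t\log p)^2\,\varphi\df\nu .
\]
The integral on the left is positive. So is the one on the right, because $\partial_t\log p=-k+O_t(\log2k)$ for a branch of run length $k$.
\end{proof}

From now on, $\varphi$ and $\nu$ refer to the parameters $(\delta,0)$. The series for $\partial_z\LL_{s,z}$ converges there, since $\delta>1$. We define the positive constants
\begin{equation}\label{eq:constants}
\chi:=-\partial_s\lambda(\delta,0),\qquad
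\mu:=-\frac{\partial_z\lambda(\delta,0)}\chi,\qquad
B:=\frac{E(\varphi)}\chi,\qquad\beta:=B\,\Gamma(-\alpha).
\end{equation}

\begin{proposition}\label{prop:S}
For some $\theta_0>0$, the function $S$ extends to a $C^1$ solution of $\lambda(S(z),z)=1$ on
\[
\cU:=\{t+i\theta:\ 0\le t\le2,\ |\theta|\le\theta_0\},
\]
which is holomorphic in the interior and $C^2$ away from $0$. As $z\to0$ in $\cU$,
\begin{equation}\label{eq:Sexp}
S''(z)\sim B\,\Gamma(2-\alpha)z^{\alpha-2},\qquad S(z)=\delta-\mu z+(\beta+o(1))z^\alpha .
\end{equation}
Moreover, throughout $\cU\smallsetminus\{0\}$,
\begin{equation}\label{eq:decay}
S(t)-\Re S(t+i\theta)\gg\theta^2|t+i\theta|^{\alpha-2}.
\end{equation}
\end{proposition}

\begin{proof}
Near $t>0$, the extension is given by the implicit function theorem. Near $(\delta,0)$, we use the classical expansion of the polylogarithm
\[
\sum_{k\ge1}k^{-2s}\e^{-zk}=\Gamma(1-2s)z^{2s-1}+\sum_{j\ge0}\zeta(2s-j)\frac{(-z)^j}{j!}\qquad(|z|<2\pi),
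\]
which applies because $2\delta$ is not an integer. Together with~\eqref{eq:rankone}, it gives
\[
\LL_{s,z}=\Gamma(1-2s)z^{2s-1}E+\mathscr R_{s,z}.
\]
Here $\mathscr R$ is holomorphic in $s$, and $C^2$ up to $\Re z=0$, since $\sum k^{1-2\sigma}<\infty$. Thus $\LL_{s,z}$ is $C^1$, and it is $C^2$ for $z\ne0$. Its second derivatives are bounded, with the exception of
\[
\partial_z^2\LL_{s,z}=\Gamma(3-2s)z^{2s-3}E+O(1).
\]
As $\chi\ne0$, the equation $\lambda(s,z)=1$ has a unique root $S(z)$ near $\delta$. This root has the same regularity in $z$, and $S'(0)=-\mu$. Differentiating the equation twice, we get
\[
(\chi+o(1))S''(z)=(E(\varphi)+o(1))\,\Gamma(3-2S(z))z^{2S(z)-3}+O(1).
\]
Since $S(z)-\delta\ll|z|$, we have $z^{2S(z)-3}\sim z^{\alpha-2}$. This proves the first part of~\eqref{eq:Sexp}, and the second follows by integrating twice.

For $\Re z\ge0$, the argument of $z^{\alpha-2}$ is at most $(2-\alpha)\pi/2<\pi/2$ in absolute value. With Lemma~\ref{lem:convex}, this shows that $\Re S''(z)\gg|z|^{\alpha-2}$ on $\cU\smallsetminus\{0\}$ if $\theta_0$ is small. As $S'(t)$ is real,
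\[
S(t)-\Re S(t+i\theta)=\int_0^\theta(\theta-v)\Re S''(t+iv)\df v,
\]
and~\eqref{eq:decay} follows.
\end{proof}

\section{Continuation of the generating series}\label{sec:series}

For $\cF\in\{\cA,\cB,\cC\}$, let $Z_\cF(s,z):=\sum_\cF\kappa^{-s}\e^{-z\gen}$. Define
\[
\psi_{s,z}:=\sum_{k\ge1}\e^{-zk}q_k^{-s},\qquad I_{s,z}(f):=\e^{-z}\sum_{j=1}^{12}u_j^{-s}f(y_j).
\]
For $\sigma>S(t)$ the series converge absolutely. Omitting the indices $s,z$, we have by~\eqref{eq:families}
\begin{equation}\label{eq:resolvent}
Z_\cC=I(\Id-\LL)^{-1}\psi,\qquad Z_\cA=I(\Id-\LL)^{-1}\1,\qquad Z_\cB=E(\Id-\LL)^{-1}\psi .
\end{equation}

\begin{lemma}\label{lem:pole}
After decreasing $\theta_0$, there is a continuous function $A_\cF$ on $\cU$, positive on $[0,2]$, with the following property. For each $\tau_0>0$, there is $\eta>0$ such that
\[
Z_\cF(s,z)-\1_{|\theta|\le\theta_0}\frac{A_\cF(z)}{s-S(z)}
\]
continues holomorphically in $s$ to $|\sigma-S(t)|<\eta$, $|\tau|<\tau_0$. It is bounded there, uniformly for $0\le t\le2$ and $|\theta|\le\pi$.
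\end{lemma}

\begin{proof}
Near a point $(S(t),t)$, the resolvent equals $\Pi_{s,z}/(1-\lambda(s,z))$ plus a term which is continuous, and holomorphic in $s$. Here $\Pi$ is the spectral projection. This gives a simple pole at $s=S(z)$, whose residue $A_\cF(z)$ is positive for real $z$.

At every other point with $\sigma=S(t)$ and $|\theta|\le\pi$, the operator $\Id-\LL_{s,z}$ is invertible by Proposition~\ref{prop:spectrum}. The subtracted term is regular at such points by~\eqref{eq:decay}. Uniformity follows by compactness.
\end{proof}

Take $z=0$. The Wiener--Ikehara theorem gives
\begin{equation}\label{eq:counts}
\#\{\cF:\kappa\le x\}\sim c_\cF x^\delta,\qquad c_\cF:=A_\cF(0)/\delta .
\end{equation}
In particular $c_\cC=c_\cP$. With $I$ and $\psi$ taken at $(\delta,0)$, we read from~\eqref{eq:resolvent} that
\begin{equation}\label{eq:cc}
c_\cC=\frac{I(\varphi)\nu(\psi)}{\delta\chi},\quad
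c_\cA=\frac{I(\varphi)}{\delta\chi},\quad
c_\cB=\frac{E(\varphi)\nu(\psi)}{\delta\chi},
\quad\text{so that}\quad\delta c_\cA c_\cB=Bc_\cP .
\end{equation}

\section{Estimation of the counting function}\label{sec:proofs}

\subsection{Central and early generations}\label{sec:central}

We prove cases (i) and (iii) of Theorem~\ref{th:main} for each of the three families $\cF$, with $A=A_\cF$. In case (i), we set
\[
t=0,\qquad V=(\beta\ell)^{1/\alpha},\qquad G=g(m/V).
\]
In case (iii), we take $t$ as in the statement, and set
\[
V=(\ell S''(t))^{1/2},\qquad G=(2\pi)^{-1/2}.
\]
In the latter case $S''(t)\asymp t^{\alpha-2}$, and so $-m=\ell(S'(t)-S'(0))\asymp\ell t^{\alpha-1}$. The hypothesis on $m$ thus means that $\ell t^\alpha\to\infty$, or equivalently $tV\to\infty$. In both cases $\ell^{1/2}\ll V\ll\ell^{1/\alpha}$, and $\sigma:=S(t)$ stays in a compact subset of $(0,\infty)$.

Let $\mathcal W$ be the class of real continuous functions $w$ such that $w(x)\ll(1+|x|)^{-4}$ and $\widehat w$ is $C^2$ with compact support. Consider the finite sum
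\[
W(w):=\sum_{\cF,\ \gen=n}\kappa^{-\sigma}\e^{-tn}w(\ell-\log\kappa).
\]

\begin{lemma}\label{lem:smooth}
For fixed $w\in\mathcal W$, we have $W(w)=V^{-1}\big(A(t)G\int w+o(1)\big)$.
\end{lemma}

\begin{proof}
By Fourier inversion,
\[
W(w)=\lim_{\eta\to0^+}\frac1{4\pi^2}\int_{-\pi}^\pi\int_\R
\widehat w(\tau)\e^{i\tau\ell+i\theta n}Z_\cF(\sigma+\eta+i\tau,t+i\theta)\df\tau\df\theta .
\]
We insert Lemma~\ref{lem:pole}. After two integrations by parts in $\tau$, the regular part contributes $O(\ell^{-2})$. In the polar part, we write $(s-S(z))^{-1}=\int_0^\infty\e^{-x(s-S(z))}\df x$. This gives
\[
W(w)=\int_0^\infty w(\ell-x)J(x)\df x+O(\ell^{-2}),
\]
where
\[
J(x):=\frac1{2\pi}\int_{-\theta_0}^{\theta_0}A(t+i\theta)\exp\big(i\theta n+x(S(t+i\theta)-S(t))\big)\df\theta .
\]
We have $J\ll1$ by~\eqref{eq:decay}. The range $|x-\ell|>\ell^{2/5}$ therefore contributes $O(\ell^{-6/5})=o(1/V)$.

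In the remaining range, $x-\ell=o(V)$. Put $\theta=\xi/V$. By~\eqref{eq:decay}, considered separately for $|\theta|\le t$ and $|\theta|>t$, the integrand is $O(\exp(-c\min(\xi^2,|\xi|^\alpha)))$ for some $c>0$.

Now let $\xi$ be bounded. In case (i), the exponent is $i\xi m/V+(i\xi)^\alpha+o(1)$ by~\eqref{eq:Sexp}, uniformly in $n$. In case (iii), we have $\theta=o(t)$, so $S''(t+iv)\sim S''(t)$ for $|v|\le|\theta|$. As $n=-\ell S'(t)$, the exponent is then $-\xi^2/2+o(1)$. Dominated convergence gives $VJ(x)=A(t)G+o(1)$ uniformly in $x$, and the lemma follows.
\end{proof}

The number of elements of $\cF$ with $\kappa\le T$ and $\gen=n$ equals $T^\sigma\e^{tn}W(w_\sigma)$, where $w_\sigma(x)=\e^{-\sigma x}\1_{x\ge0}$. It is enough to argue along sequences on which $\sigma$ converges. Then $w_\sigma$ eventually lies between two fixed Schwartz functions whose integrals are as close as we wish.

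We approximate these two functions in the Schwartz topology by smoothly truncating their Fourier transforms. We restore the inequalities by adding or subtracting a small multiple of
\[
\Big(\frac{\sin x}x\Big)^4+\Big(\frac{\sin(x+1)}{x+1}\Big)^4\asymp(1+|x|)^{-4},
\]
which belongs to $\mathcal W$. Since $W$ is a positive functional, Lemma~\ref{lem:smooth} extends to $w_\sigma$, whose integral is $1/\sigma$. With~\eqref{eq:counts}, this proves (i) and (iii). \qed

\subsection{Late generations}

We now assume the hypotheses of case (ii), and put
\[
K:=m/10,\qquad\rho:=\ell K^{-\alpha}\to0,\qquad U:=T/m^2\to\infty .
\]
Our goal is to show that $N(T,n)\sim Bc_\cP U^\delta\log U$. We call a run \emph{long} if its length exceeds $K$.

For upper bounds, an element of $\cB$ or $\cC$ may be replaced by the word $h$ followed by $h_{k,i/2}$. This map has bounded fibres. It changes $\kappa$ into $\|\cdot\|$ up to a bounded factor, and $\gen$ into $k(\cdot)$ up to a fixed shift.

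Let $x\ge1$. By~\eqref{eq:counts} and case (i) for $\cA$, we have, uniformly in $r$,
\begin{equation}\label{eq:upper}
\#\{h:\|h\|\le x\}\ll x^\delta,\qquad
\#\{h:\|h\|\le x,\ k(h)=r\}\ll\frac{x^\delta}{(\log2x)^{1/\alpha}} .
\end{equation}
Cutting a word at a long run and applying the first bound to both parts, we get
\begin{equation}\label{eq:longrare}
\#\{h:\|h\|\le x,\ h\text{ has a long run}\}\ll\sum_{k>K}\Big(\frac x{k^2}\Big)^\delta\log2x\ll x^\delta K^{-\alpha}\log2x .
\end{equation}

\begin{lemma}\label{lem:chernoff}
Let $1\le x\ll T$ and $r\ge0$. The number of words without a long run such that $\|h\|\le x$ and $k(h)\ge\mu\log x+rK$ is $O(x^\delta\rho^r)$.
\end{lemma}

\begin{proof}
Let $v=K^{-1}\log(1/\rho)$, so that $v\to0$ and $v^\alpha=o(1/\ell)$. Let $\sigma=\delta+\mu v+C_0/\ell$, where $C_0$ is a large constant. Consider the truncated operator
\[
\mathscr M:=\sum_{k\le K}\e^{vk}\LL_\sigma^{(k)} .
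\]
Splitting the first sum below at $k=1/v$, we have
\begin{align*}
\sum_{k\le K}\frac{\e^{vk}-1-vk}{k^{1+\alpha}}&\ll v^\alpha+\e^{vK}K^{-\alpha}\ll\frac1\ell,\\
\sum_{k>K}\frac{1+vk}{k^{1+\alpha}}&\ll\frac{\rho\log(1/\rho)}\ell\ll\frac1\ell .
\end{align*}
Since $\|\LL_\sigma^{(k)}\|\ll k^{-1-\alpha}$, it follows that $\mathscr M=\LL_{\sigma,0}-v\,\partial_z\LL_{\sigma,0}+O(1/\ell)$. The second-order terms in $(\sigma-\delta,v)$ are $o(1/\ell)$. By~\eqref{eq:constants}, the dominant eigenvalue of $\mathscr M$ is therefore
\[
1-\chi(\sigma-\delta)+\chi\mu v+O(1/\ell)=1-(\chi C_0+O(1))/\ell .
\]
For large $T$, the implied constant does not depend on $C_0$. We fix $C_0$ so that this eigenvalue is at most $1$. The eigenfunction $f$ is real and close to $\varphi$, so $f\asymp1$ and $\mathscr Mf\le f$.

Iterating this inequality gives $\sum\e^{vk(h)}\|h\|^{-\sigma}\ll1$ over any finite prefix-free set of words without a long run. Appending two letters multiplies $\|h\|$ by at least $4$. So the words with $\|h\|$ in a given dyadic interval form two prefix-free sets, according to the parity of their number of letters. Summing over dyadic intervals, we obtain
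\[
\sum_{\|h\|\le x,\ \text{no long run}}\e^{vk(h)}\ll x^\sigma\ll x^{\delta+\mu v}.
\]
Each word counted in the lemma contributes at least $x^{\mu v}\rho^{-r}$ to this sum.
\end{proof}

To gain from the fact that $n$ is fixed exactly, we cut each word into two halves. This device is familiar for random walks, see for instance~\cite{Berger}.

\begin{lemma}\label{lem:nolong}
The circles without a long run contribute $o(U^\delta\log U)$ to $N(T,n)$.
\end{lemma}

\begin{proof}
We count words $h$ without a long run such that $\|h\|\ll T$ and $k(h)=n-1$.

If $m>\ell$, then $\rho\ll m^{1-\alpha}$. Lemma~\ref{lem:chernoff} with $r=9$ gives the bound $O(T^\delta m^{-9(\alpha-1)})$. This is $o(U^\delta)$, because $9(\alpha-1)>2\delta$.

Suppose that $m\le\ell$, so that $U^\delta\log U\asymp T^\delta\rho/m$. The $O(T^{\delta/2})$ words with $\|h\|\le\sqrt T$ are negligible. Write any other word as a concatenation $h_1h_{k,\epsilon}h_2$, where $h_1$ is the longest prefix with $\|h_1\|\le\sqrt T$. Choose $j\ge0$ so that $x_1=2^{-j}\sqrt T$ satisfies $x_1/2<\|h_1\|\le x_1$. Then $2^j\ll k^2$, and $\|h_2\|\le x_2:=C_1T/(x_1k^2)$ for a constant $C_1$.

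Fix $j$ and $k$. As $k\le K\le\ell$, both $x_1$ and $x_2$ lie in $[T^{1/3},T]$. Moreover,
\[
\big(k(h_1)-\mu\log x_1\big)+\big(k(h_2)-\mu\log x_2\big)\ge m-K-O(1)\ge8K .
\]
One of the two brackets is at least $4K$, and we count the corresponding word by Lemma~\ref{lem:chernoff}. The sum of the run lengths of the other word is then determined, and we count that word by~\eqref{eq:upper}. This gives $O(T^\delta k^{-2\delta}\rho^4\ell^{-1/\alpha})$ choices.

There are $O(\log2k)$ values of $j$, so the sum over $j$ and $k$ converges. Since $\ell^{-1/\alpha}=\rho^{-1/\alpha}/K$, the total is $O(T^\delta\rho^3/m)$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Adjoin to $\cB$ an empty tail, with $\kappa=1$ and $\gen=0$. A circle $C$ with a distinguished long run is then the same as a triple $(\fa,k,\fb)$, where $\fa\in\cA$, $k>K$ and $\fb\in\cB$. The tail is empty when the distinguished run is the last one. By~\eqref{eq:onebranch} and Lemma~\ref{lem:metric},
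\begin{equation}\label{eq:factor}
\gen(C)=\gen(\fa)+k+\gen(\fb),\qquad\kappa(C)=\kappa(\fa)k^2\kappa(\fb)\big(1+O(1/m)\big).
\end{equation}
If $C$ is counted by $N(T,n)$, the pair $(\fa,\fb)$ thus determines $k$, and $\kappa(\fa)\kappa(\fb)\le101U$. By~\eqref{eq:counts}, \eqref{eq:cc} and partial summation,
\begin{equation}\label{eq:pairs}
\#\{(\fa,\fb):\kappa(\fa)\kappa(\fb)\le x\}\sim\delta c_\cA c_\cB\,x^\delta\log x=Bc_\cP\,x^\delta\log x .
\end{equation}

Fix a small $\eta>0$. Call a head or a tail \emph{regular} if it has no long run and $|\gen-\mu\log\kappa|\le\eta m$. We claim that the number of irregular elements with $\kappa\le x$ is $o(x^\delta)$ as $T\to\infty$, uniformly for $x\ll T$. For bounded $x$ there are eventually none. When $x\to\infty$, those with a long run are negligible by~\eqref{eq:longrare}, and those with $\kappa\le x/m$ by~\eqref{eq:counts}. For the others, the claim follows by summing case (i) for $\cA$ and $\cB$, since $(\log x)^{1/\alpha}+\log m=o(m)$.

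Among the pairs with $\kappa(\fa)\kappa(\fb)\le101U$, the number having an irregular member is therefore $o(U^\delta\log U)$. The number with $\kappa(\fa)\kappa(\fb)\le\eta U$ is $O(\eta U^\delta\log U)$.

For each remaining pair, we have
\[
k=n-\gen(\fa)-\gen(\fb)=n-\mu\log U+O(\eta m)=m(1+O(\eta)).
\]
This run is long, and it is the only long run of the resulting circle. Distinct pairs thus give distinct circles. By~\eqref{eq:factor}, the condition $\kappa(C)\le T$ takes the form $\kappa(\fa)\kappa(\fb)\le(1+O(\eta))U$. Combining~\eqref{eq:pairs} with Lemma~\ref{lem:nolong}, we obtain
\[
N(T,n)=(1+O(\eta)+o(1))\,Bc_\cP U^\delta\log U .
\]
We conclude by letting $\eta\to0$.
\end{proof}

\subsection{A fixed generation}

\begin{proof}[Proof of Theorem~\ref{th:median}]
Let $P$ be the inverse function of $S$, which is holomorphic near $0$. We have $P(0)=\log3$ and $P'(0)=-\gamma$. By Lemma~\ref{lem:convex}, $\varsigma^2:=P''(0)=\gamma^3S''(\log3)$ is positive. For $n\ge2$ and $\sigma>S(2)$,
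\[
Z_n(s):=\sum_{\gen(C)=n}\kappa(C)^{-s}=\frac1{2\pi i}\int_{2-i\pi}^{2+i\pi}Z_\cC(s,z)\e^{nz}\df z .
\]
The integrand is $2\pi i$-periodic. Using~\eqref{eq:resolvent} and Proposition~\ref{prop:spectrum}, we move the segment to $\Re z=\log3-\eta$ for a small $\eta>0$. For small $|s|$, we cross only a simple pole at $z=P(s)$. Hence
\begin{equation}\label{eq:quasi}
Z_n(s)=D(s)\e^{nP(s)}+O\big(|s|\,3^n\e^{-\eta n}\big),
\end{equation}
with $D$ holomorphic. The factor $|s|$ is justified because $Z_n(0)=4\cdot3^{n-1}$, which forces $D(0)=\frac43$ and makes the remainder vanish at $0$. For $s=i\tau$, with $\tau$ in a compact subset of $\R\smallsetminus\{0\}$, no pole is crossed if $\eta$ is small enough. So $Z_n(i\tau)/Z_n(0)$ is exponentially small on such a set.

Put $m_1=-D'(0)/D(0)$ and $m_3=-P'''(0)$. Let $C$ be uniform in generation $n$, and apply~\eqref{eq:quasi} at $s=-i\xi/(\varsigma\sqrt n)$. For $|\xi|\le c\sqrt n$ with $c$ small, the characteristic function of $(\log\kappa(C)-\gamma n)/(\varsigma\sqrt n)$ equals
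\[
\e^{-\xi^2/2}\Big(1+\frac{m_1i\xi}{\varsigma\sqrt n}+\frac{m_3(i\xi)^3}{6\varsigma^3\sqrt n}\Big)
+O\Big(\frac{\xi^2+\xi^6}n\e^{-\xi^2/4}+|\xi|\e^{-\eta n}\Big).
\]
For any fixed $H$, it is exponentially small when $c\sqrt n\le|\xi|\le H\sqrt n$.

Let $\Delta(\xi)$ be the difference between the characteristic function and the main term above. By Esseen's smoothing inequality~\cite[Section~XVI.3]{Feller}, the error in the expansion of Theorem~\ref{th:median} is
\[
\ll\int_{|\xi|\le H\sqrt n}\frac{|\Delta(\xi)|}{|\xi|}\df\xi+\frac1{H\sqrt n}
=O_H\Big(\frac1n\Big)+\frac1{H\sqrt n}.
\]
As $H$ is arbitrary, this is $o(n^{-1/2})$.

Finally, take $x=v/(\varsigma\sqrt n)$ with $v$ fixed. The proportion of circles of generation $n$ with $\log\kappa\le\gamma n+v$ is
\[
\frac12+\frac{v-m_1+m_3/(6\varsigma^2)+o(1)}{\varsigma\sqrt{2\pi n}} .
\]
It is eventually above $\frac12$ if $v>m_1-m_3/(6\varsigma^2)$, and eventually below $\frac12$ if $v$ is smaller than this value. The formula for $M(n)$ follows.
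\end{proof}

\begin{thebibliography}{GLMWY03}

\bibitem[AD01]{AD}
J.~Aaronson and M.~Denker.
Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps.
\emph{Stoch. Dyn.}, 1:193--237, 2001.

\bibitem[BV05]{BV}
V.~Baladi and B.~Vall\'ee.
Euclidean algorithms are Gaussian.
\emph{J. Number Theory}, 110:331--386, 2005.

\bibitem[Ber19]{Berger}
Q.~Berger.
Notes on random walks in the Cauchy domain of attraction.
\emph{Probab. Theory Related Fields}, 175:1--44, 2019.

\bibitem[BD22]{BD}
S.~Bettin and S.~Drappeau.
Limit laws for rational continued fractions and value distribution of quantum modular forms.
\emph{Proc. London Math. Soc.}, 125:1377--1425, 2022.

\bibitem[BDL26]{BDL}
S.~Bettin, S.~Drappeau, and J.~Lee.
Limit theorems for cuspidal orbits on Fuchsian groups.
arXiv preprint, 2026.

\bibitem[BDS19]{BDS}
S.~Bettin, S.~Drappeau, and L.~Spiegelhofer.
Statistical distribution of the Stern sequence.
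\emph{Comment. Math. Helv.}, 94:241--271, 2019.

\bibitem[Boy73a]{Boyd73a}
D.~W. Boyd.
Improved bounds for the disk-packing constant.
\emph{Aequationes Math.}, 9:99--106, 1973.

\bibitem[Boy73b]{Boyd73b}
D.~W. Boyd.
The residual set dimension of the Apollonian packing.
\emph{Mathematika}, 20:170--174, 1973.

\bibitem[Boy82]{Boyd82}
D.~W. Boyd.
The sequence of radii of the Apollonian packing.
\emph{Math. Comp.}, 39:249--254, 1982.

\bibitem[Fel71]{Feller}
W.~Feller.
\emph{An introduction to probability theory and its applications, Vol.~II}.
Wiley, second edition, 1971.

\bibitem[Fuc10]{Fuchs}
E.~Fuchs.
\emph{Arithmetic properties of Apollonian circle packings}.
PhD thesis, Princeton University, 2010.

\bibitem[FK60]{FK}
H.~Furstenberg and H.~Kesten.
Products of random matrices.
\emph{Ann. Math. Statist.}, 31:457--469, 1960.

\bibitem[GLMWY03]{GLMWY}
R.~L. Graham, J.~C. Lagarias, C.~L. Mallows, A.~R. Wilks, and C.~H. Yan.
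Apollonian circle packings: number theory.
\emph{J. Number Theory}, 100:1--45, 2003.

\bibitem[Hen93]{Hennion}
H.~Hennion.
Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens.
\emph{Proc. Amer. Math. Soc.}, 118:627--634, 1993.

\bibitem[Hen94]{Hensley}
D.~Hensley.
The number of steps in the Euclidean algorithm.
\emph{J. Number Theory}, 49:142--182, 1994.

\bibitem[Kat95]{Kato}
T.~Kato.
\emph{Perturbation theory for linear operators}.
Springer, 1995.

\bibitem[KO11]{KO}
A.~Kontorovich and H.~Oh.
Apollonian circle packings and closed horospheres on hyperbolic 3-manifolds.
\emph{J. Amer. Math. Soc.}, 24:603--648, 2011.

\bibitem[Lal89]{Lalley}
S.~P. Lalley.
Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits.
\emph{Acta Math.}, 163:1--55, 1989.

\bibitem[MU98]{MU}
R.~D. Mauldin and M.~Urba\'nski.
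Dimension and measures for a curvilinear Sierpinski gasket or Apollonian packing.
\emph{Adv. Math.}, 136:26--38, 1998.

\bibitem[Nag79]{Nagaev}
S.~V. Nagaev.
Large deviations of sums of independent random variables.
\emph{Ann. Probab.}, 7:745--789, 1979.

\bibitem[PU21]{PU}
M.~Pollicott and M.~Urba\'nski.
Asymptotic counting in conformal dynamical systems.
\emph{Mem. Amer. Math. Soc.}, 271(1327), 2021.

\bibitem[Sto65]{Stone}
C.~Stone.
A local limit theorem for nonlattice multi-dimensional distribution functions.
\emph{Ann. Math. Statist.}, 36:546--551, 1965.

\bibitem[Zol86]{Zol}
V.~M. Zolotarev.
\emph{One-dimensional stable distributions}.
American Mathematical Society, 1986.

\end{thebibliography}

\end{document}
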